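# Soft gluon emission at two loops to all orders in the dimensional regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** At two loops a soft gluon can couple to three hard partons at once. At generic angles, this tripole term has been known only through $O(\epsilon^0)$ in $d=4-2\epsilon$ dimensions. We obtain it exactly in $\epsilon$, which completes the full-color two-loop soft factor for any number of massless partons. The result is an explicit integral obeying a canonical differential equation, and it has uniform transcendental weight at every order. It reproduces the known poles and finite terms. Starting at $O(\epsilon)$, it contains the symbol letter $z-\bar z$, so single-valued harmonic polylogarithms no longer suffice. We also give the continuation to incoming partons and show that it is continuous across coplanar configurations to all orders in $\epsilon$.

## 1 Introduction

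When a gluon becomes soft, a gauge theory amplitude reduces to a universal color operator acting on the amplitude without that gluon. This soft factor enters infrared subtraction schemes, resummation, and tests of multi-loop amplitudes. Its poles and finite part are often not enough. Integration over the gluon's phase space can supply two more poles in $\epsilon$, as can the infrared subtraction of the next loop order.

The one-loop soft factor is known exactly in $\epsilon$ [1,2]. At two loops, the dipole term was computed through $O(\epsilon^0)$ in ref. [3], through $O(\epsilon^2)$ in ref. [4], and exactly in ref. [5]. For two hard partons the three-loop term is also known [6,7].

With more hard partons there is a two-loop tripole term. Dixon, Herrmann, Yan and Zhu [8] computed it through $O(\epsilon^0)$, using integration by parts and differential equations for eight master integrals. Later work obtained the two-loop spacelike splitting amplitudes [9,10], whose factorization-breaking terms are now known to all orders in $\epsilon$ [11]. Those results concern the tripole only in a collinear limit. To our knowledge, no term beyond $O(\epsilon^0)$ is available at generic angles, and recent celestial models [12] use ref. [8] as their input.

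In this paper we compute the tripole exactly, by treating it as classical Yang–Mills radiation in position space. The connection between lightlike Wilson lines and Witten diagrams was pointed out in ref. [13]. We borrow the Mellin methods developed for conformal integrals [14] and the canonical form of differential equations [15].

Section 2 fixes conventions and introduces the classical fields. Section 3 states the result, derives it, and continues it to all physical regions. Section 4 treats the expansion in $\epsilon$, the comparison with ref. [8], and the coplanar limit. We conclude in section 5.

## 2 Soft factorization

Consider $n$ massless hard partons with directions $\beta_l$, and a soft gluon with momentum $q$ and polarization $\varepsilon$. The bare soft factor is the one-gluon matrix element of $n$ lightlike Wilson lines [16]. We set $\mu=1$ and write

$$\mathbf S=g_s\sum_L\bar a^L\,\mathbf S^{(L)},\qquad \bar a=\frac{g_s^2e^{-\epsilon\gamma_E}}{(4\pi)^{2-\epsilon}} .$$

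Let $t_l$ be the adjoint vector of conventionally normalized generators $\mathbf T_l^a$. Color conservation is $\sum_l t_l=0$. Square brackets denote the Lie bracket of adjoint vectors, $[t_i,t_j]^a=if^{abc}\mathbf T_i^b\mathbf T_j^c$. We define

$$e_l=\frac{\varepsilon\cdot\beta_l}{q\cdot\beta_l},\qquad e_{lm}=e_l-e_m,\qquad X_{lm}=\frac{-s_{lm}}{(-s_{lq})(-s_{mq})}.$$

Then $\mathbf S^{(0)}=\sum_l t_le_l$, and [1,2]

$$\mathbf S^{(1)}=-\frac{e^{\epsilon\gamma_E}\Gamma^3(1-\epsilon)\Gamma^2(1+\epsilon)}{\epsilon^2\,\Gamma(1-2\epsilon)}\sum_{i\ne j}[t_i,t_j]\,e_{ij}X_{ij}^\epsilon .\tag{2.1}$$

Until section 3.6 all partons are outgoing. Integrals are defined by analytic continuation in their exponents. Barnes integrals include $1/(2\pi i)$, and their contours separate left from right poles unless stated otherwise.

### 2.1 Classical fields and the one-loop term

We work in Euclidean position space with complex null vectors. Let $Y_l=-2\beta_l\cdot x$, and write the gluon's plane wave as $e^{-Y_q}$ with $\beta_q\propto q$. Rescale the $\beta_l$ so that $-2\beta_q\cdot\beta_l=1$. Then $\hat X_{lm}\equiv-2\beta_l\cdot\beta_m=4X_{lm}$, and $e_l=\varepsilon\cdot\beta_l$ up to a factor common to all loop orders. The vectors $n_l=\partial\log Y_l$ obey

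$$n_l\cdot n_m=-\frac{2\hat X_{lm}}{Y_lY_m},\quad \beta_q\cdot n_l=\frac1{Y_l},\quad \varepsilon\cdot n_l=-\frac{2e_l}{Y_l},\quad \partial_\mu n_{l\nu}=-n_{l\mu}n_{l\nu}.$$

Integrating the Feynman propagator along the Wilson lines gives the first-order field

$$B=c_0\,(x^2)^\epsilon\sum_l t_l\,n_l,\qquad c_0=\frac{\Gamma(1-\epsilon)}{8\pi^{2-\epsilon}\epsilon}.$$

Color conservation gives $x\cdot B=\partial\cdot B=0$. The nonlinear terms of the Lorenz-gauge field equation are

$$-\partial^2A_\nu\supset[A^\mu,2\partial_\mu A_\nu-\partial_\nu A_\mu]+[A^\mu,[A_\mu,A_\nu]],\tag{2.2}$$

with one factor of $g_s^2$ understood for each bracket. The second-order source is therefore

$$c_0^2\,(x^2)^{2\epsilon}\sum_{i,j}[t_i,t_j]\,\frac{\hat X_{ij}\,(n_j-n_i)}{Y_iY_j}.\tag{2.3}$$

Schwinger parameters and one Gaussian integration give, with $\nu=\sum_l b_l-a-d/2$,

$$\int d^dx\,\frac{e^{-Y_q}(x^2)^a}{\prod_l Y_l^{b_l}}=\frac{\pi^{d/2}\,\Gamma(\nu)}{\Gamma(-a)}\int\prod_l\frac{dw_l\,w_l^{b_l-1}e^{-w_l}}{\Gamma(b_l)}\Big(\sum_{l<m}w_lw_m\hat X_{lm}\Big)^{-\nu}.\tag{2.4}$$

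Applying (2.4) to the source (2.3), contracted with $\varepsilon$, gives exactly (2.1). This checks our normalization.

We also need the field $C$ produced by (2.3). In its convolution with the propagator, use parameters $\lambda\xi$ for $(x-x')^2$, $\lambda(1-\xi)$ for $x'^2$, and $w_l/\xi$ for $Y_l$. The integral over $x'$ leaves the exponent

$$-\lambda\xi(1-\xi)x^2-w_iY_i-w_jY_j-\frac{w_iw_j\hat X_{ij}}{\lambda\xi^2}.$$

A Barnes representation of the last exponential turns the remaining integrals into Euler integrals. The result is

$$C=c_0^2(x^2)^{2\epsilon}\sum_{i,j}[t_i,t_j](n_j-n_i)\int ds\Big(\frac{x^2\hat X_{ij}}{Y_iY_j}\Big)^{s}\,\frac{\Gamma(s)^2\Gamma(1+s)\Gamma(1-s)\Gamma(-2\epsilon-s)\Gamma(\epsilon-s)}{4\Gamma(-2\epsilon)\Gamma(\epsilon)}.\tag{2.5}$$

Antisymmetry in $i,j$ gives $x\cdot C=\partial\cdot C=0$.

## 3 Soft factorization at two loops

### 3.1 The exact tripole

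We use the cross ratios of ref. [8],

$$z=\frac{\langle kj\rangle\langle iq\rangle}{\langle ij\rangle\langle kq\rangle},\qquad u=\frac{X_{ik}}{X_{ij}}=(1-z)(1-\bar z),\qquad v=\frac{X_{jk}}{X_{ij}}=z\bar z .$$

Functions of $z$ also depend on $\bar z$, which is transformed along with $z$. A bar on a function exchanges $z$ and $\bar z$. For positive helicity, $e_{kj}=z\,e_{ij}$ and $e_{ik}=(1-z)e_{ij}$. The two-loop soft factor is then

$$\mathbf S^{(2)}=C_2(\epsilon)\sum_{i\ne j}[t_i,t_j]e_{ij}X_{ij}^{2\epsilon}-\sum_{i,j,k\ \rm distinct}[t_k,[t_i,t_j]]\,X_{ij}^{2\epsilon}\big\{e_{ik}F(z)+e_{kj}F(1-z)\big\}.\tag{3.1}$$

Here $C_2$ is the two-parton coefficient, known exactly in QCD [5]. The function $F$ is independent of the matter content and of the regularization scheme.

To state $F$, define the constants

$$N_0=\Gamma(1-2\epsilon)\Gamma(1+4\epsilon),\qquad N=\frac{e^{2\epsilon\gamma_E}\Gamma^3(1-\epsilon)N_0}{\Gamma(1-3\epsilon)},$$

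$$\kappa_b=\frac{\Gamma^2(1+2\epsilon)}{\Gamma(1+4\epsilon)},\qquad \kappa_s=\frac{6\pi\epsilon\sin\pi\epsilon}{\sin2\pi\epsilon\,\sin3\pi\epsilon},\qquad \kappa=\frac{\kappa_s\Gamma(1-4\epsilon)}{\Gamma^2(1-2\epsilon)},$$

and the powers

$$U=\kappa_bu^{2\epsilon},\qquad V=\kappa_bv^{2\epsilon},\qquad W=\kappa_s(uv)^{2\epsilon},\qquad \Lambda=U+V-W-\kappa_b .$$

We need three functions of one variable:

$$\begin{aligned}
\phi(r)&=(1-r)^{-2\epsilon}\int_r^1dx\,x^{2\epsilon-1}(1-x)^{2\epsilon},\\
\rho(r)&=\frac{\epsilon\,r\,\phi(r)}{1-r}-\frac{r^{2\epsilon}}4-\frac{\kappa\,r^{-2\epsilon}}{12},\\
\eta(r)&=-r^\epsilon(1-r)^\epsilon\int_r^1dx\,x^{-1-\epsilon}(1-x)^{-\epsilon}\rho(x).
\end{aligned}\tag{3.2}$$

With $\bar\alpha=1-\alpha$, set

$$Z=\alpha u+\bar\alpha v,\qquad Q=(\alpha-z)(\alpha-\bar z)=Z-\alpha\bar\alpha,\qquad r=\alpha\bar\alpha/Z,$$

and

$$y(z)=24\epsilon^2\!\int_0^1\!d\alpha\,Z^{2\epsilon}\eta(r)\Big(\frac1{\alpha-z}-\frac1\alpha\Big),\quad I=\int_0^1\!d\alpha\,\frac{Z^{2\epsilon}\phi(r)}{Q},\quad T=4\epsilon^2(z-\bar z)I.\tag{3.3}$$

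Our main result, exact in $\epsilon$, is

$$\boxed{\begin{aligned}F(z)&=\frac{N}{8\epsilon^4}\big[\,2\Lambda-2f(1-z)-f(z)-c\,\big],\\ f&=y-T+U+3V-W-\kappa_b .\end{aligned}}\tag{3.4}$$

The constant $c$ is the one for which $F(0)=0$:

$$c=48\epsilon^2\int_0^1\frac{dr}{r}(1-r)^{2\epsilon-1}\eta(r)-4\kappa_b.\tag{3.5}$$

The endpoint singularities in (3.3) and (3.5) are integrated power by power, using the small-$r$ behavior

$$\eta\to\frac{2\kappa_1}{9\epsilon}r^\epsilon-\frac{r^{2\epsilon}}{4\epsilon}+\frac{\kappa\,r^{-2\epsilon}}{36\epsilon},\qquad \kappa_1=\frac{\Gamma^2(1-3\epsilon)\Gamma(1+3\epsilon)\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma^2(1-2\epsilon)\Gamma(1-4\epsilon)\Gamma(1+4\epsilon)}.\tag{3.6}$$

Equivalently, $f$ and $T$ are the solutions, vanishing at $z=0$, of

$$\begin{aligned}\frac{df}{\epsilon}={}&2f\,d\log z+\bar f\,d\log\bar z+\big[2\Lambda+2T-f(1-z)\big]d\log(1-z)\\&+2(\Lambda-T)\,d\log(1-\bar z)+(f-\bar f)\,d\log(z-\bar z),\end{aligned}\tag{3.7}$$

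$$\frac{dT}{2\epsilon}=T\,d\log\frac{uv}{(z-\bar z)^2}+(\kappa_b-U)\,d\log\frac z{\bar z}+(V-\kappa_b)\,d\log\frac{1-z}{1-\bar z}.\tag{3.8}$$

For an arbitrary $d$-dimensional polarization, let $F_\pm=(F\pm\bar F)/2$ and replace the braces in (3.1) by

$$e_{ik}F_+(z)+e_{kj}F_+(1-z)+\frac{(u+3v-1)e_{ik}+(3u+v-1)e_{kj}}{z-\bar z}F_-(z).$$

This follows because the amplitude is linear in $e_{ik}$ and $e_{kj}$, with coefficients depending only on $u,v$. The two helicities determine these two coefficients.

### 3.2 Reduction to classical radiation

We use Feynman gauge. On each Wilson line, split every product of generators into its symmetrized part and commutators. The symmetrized part multiplies an integral in which the attachments run independently along the line. A gluon exchanged directly between two lines is scaleless whenever one of its ends runs independently. The two-loop diagrams then fall into three classes.

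1. **The real gluon leaves Wilson line $k$ directly.** The only rescaling-invariant scale is $s_{kq}^2s_{ij}/(s_{ik}s_{jk})$, which needs two further lines. With two direct exchanges, one end runs independently. With a three-gluon vertex, the integral is symmetric in $i,j$ and the color factor is antisymmetric. These diagrams vanish.

2. **The real gluon belongs to a gluon tree with three legs on Wilson lines, and the color factor is symmetrized.** The sum of these terms is the third-order source in (2.2), built from $B$ and $C$.

3. **Everything else.** This includes the commutator parts of those trees, and two-leg subdiagrams with an internal loop or an additional exchange. Each nonvanishing term has color factor $[t_i,t_j]$ times a constant built from $C_A$ and the matter content. Rescaling invariance and antisymmetry force the kinematic factor $e_{ij}X_{ij}^{2\epsilon}$. These are dipoles.

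Class 2 is a sum over all $i,j,k$, including equal labels. Call a summand a *two-line term* if it is independent of one label. By color conservation, summing over that label leaves only commutators, so a two-line term merely shifts the dipole coefficient. The terms discarded in setting $x\cdot B=\partial\cdot B=0$ are of this kind.

We therefore work modulo two-line terms. At the end we choose them so that equal labels do not contribute. The triple sum is then empty for $n=2$, which identifies the dipole coefficient with $C_2$.

### 3.3 Mellin representation

Contract the third-order source with the plane wave and integrate by parts. This gives

$$\int d^dx\,e^{-Y_q}\Big\{4[\varepsilon\!\cdot\!B,\beta_q\!\cdot\!C]-4[\beta_q\!\cdot\!B,\varepsilon\!\cdot\!C]+2[\varepsilon\!\cdot\!\partial B_\mu,C^\mu]+[B^\mu,[B_\mu,\varepsilon\!\cdot\!B]]\Big\}.\tag{3.9}$$

Introduce Mellin variables with $p_i+p_j+p_k=2\epsilon$, and let $P_l=2\epsilon-p_l$. Consider a monomial in (3.9) containing $\hat X_{jk}^{\lambda_i}\hat X_{ik}^{\lambda_j}\hat X_{ij}^{\lambda_k}$. Splitting the sum in (2.4) with Barnes integrals turns it into

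$$\frac{\pi^{d/2}16^\epsilon}{\Gamma(-a)}\int dp_i\,dp_k\prod_{\rm cyclic}X_{jk}^{p_i}\,\frac{\Gamma(\lambda_i-p_i)\,\Gamma(b_i-\lambda_j-\lambda_k+P_i)}{\Gamma(b_i)} .$$

We quote integrands relative to

$$c_0^3\,\pi^{d/2}16^\epsilon\,[t_k,[t_i,t_j]]\prod_{\rm cyclic}X_{jk}^{p_i}\,\Gamma(-p_i)\Gamma(P_i),$$

and antisymmetrize in $i,j$. The terms containing $C$ have $a=s+3\epsilon$. In them we write the derivative of $(x^2)^\epsilon$ as $\epsilon/a$ times the derivative of $(x^2)^a$, and integrate by parts. The first two terms, the third term, and the last term of (3.9) give respectively

$$\begin{gathered}8G_0P_k(e_{jk}P_j-e_{ik}P_i),\\ 8(p_i-p_j)\Big(G_0e_kP_k-\epsilon G_1\sum_le_lP_l\Big),\\ \frac{2(p_iP_ie_i-p_jP_je_j)}{\Gamma(-3\epsilon)}.\end{gathered}\tag{3.10}$$

Here, with $p\equiv p_k$,

$$G_\ell=-\frac{\int ds\,\omega(s)\Gamma(s-p)(s+3\epsilon)^{1-\ell}}{4\Gamma(-2\epsilon)\Gamma(\epsilon)\Gamma(-p)},\qquad \omega(s)=\frac{\Gamma(-2\epsilon-s)\Gamma(\epsilon-s)\Gamma(s)\Gamma(1-s)}{\Gamma(1-3\epsilon-s)}.$$

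Define $\mathcal M(p)=-4\Gamma(-3\epsilon)\Gamma(-p)G_1$ and $H(s)=(s+2\epsilon)(s-\epsilon)\,\omega(s)\Gamma(s-p)$. Then

$$\frac{H(s+1)-H(s)}{\omega(s)\Gamma(s-p)}=P_k(s+3\epsilon)-4\epsilon^2=P_k(s-p)-(p+2\epsilon)(p-\epsilon).$$

The integral of $H(s+1)-H(s)$ equals the residue of $H$ at $s=1$, which is $-\Gamma(-2\epsilon)\Gamma(\epsilon)\Gamma(1-p)/\Gamma(-3\epsilon)$. The two forms of the right-hand side therefore give

$$P_kG_0=4\epsilon^2G_1-\frac{p}{4\Gamma(-3\epsilon)},\tag{3.11}$$

$$(p+2\epsilon)(p-\epsilon)\mathcal M(p)+(p-2\epsilon)\mathcal M(p-1)=\Gamma(1-p).\tag{3.12}$$

Add the terms in (3.10), eliminate $G_0$ with (3.11), and use $\sum_lP_l=4\epsilon$. With $E_{lm}=P_lP_me_{lm}$, the sum is

$$\frac2{\Gamma(-3\epsilon)}\Big[E_{ij}+\frac{\epsilon\,\mathcal M(p)}{\Gamma(-p)}\big(2E_{ij}+E_{ik}+E_{kj}\big)\Big].\tag{3.13}$$

Only differences of the $e_l$ remain, so gauge invariance holds exactly in $\epsilon$.

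Adding the integrands needs one comment, because $\Gamma(-p_i)\Gamma(-p_j)\Gamma(P_k)$ pinches a common contour. Regulate by $P_l\to P_l+\delta$ in the measure and in (3.10).

- The pinch at $P_k=0$ gives a pole $X_{ij}^{2\epsilon}/\delta$, and similarly for the other labels.
- The only other pinch is at $P_i=P_j=0$, $p=-2\epsilon$. It is removed in every term by a factor $P_i+\delta$, $P_j+\delta$, or $p_i-p_j$.
- The steps leading to (3.13) are exact up to terms proportional to $\delta\,e_i(P_i+\delta)$ or $\delta\,e_j(P_j+\delta)$.

As $\delta\to0$, these corrections leave only multiples of $e_lX_{lm}^{2\epsilon}$, which are two-line terms.

### 3.4 Reduction to a single parameter

Set $X_{ij}=e_{ij}=1$. At fixed $p$, and for $m_i,m_j\in\{0,1\}$,

$$\begin{aligned}\int dp_i\,&u^{p_j}v^{p_i}\,\Gamma(-p_i)\Gamma(-p_j)\Gamma(m_i+P_i)\Gamma(m_j+P_j)\\&=\Gamma(p-2\epsilon)\Gamma(m_i+m_j+2\epsilon+p)\int_0^1d\alpha\,\alpha^{m_i-1}\bar\alpha^{m_j-1}Z^{2\epsilon}r^p .\end{aligned}$$

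This follows from the Barnes representation of $Z^{2\epsilon-p}$. The class 2 contribution to $\mathbf S^{(2)}$ becomes $-(3N/\epsilon^2)\sum[t_k,[t_i,t_j]]\,J$, where

$$J=\int_0^1d\alpha\,Z^{2\epsilon}\Big[g(r)+\Big(\frac{1-z}{\bar\alpha}+\frac z\alpha\Big)h(r)\Big].\tag{3.14}$$

The functions are $h=\epsilon\int dp\,\hat h\,r^p$ and $g=\int dp\,\hat g\,r^p$, with

$$\begin{aligned}N_0\hat h&=\mathcal M(p)\,\Gamma(1+2\epsilon+p)\Gamma(p-2\epsilon)\Gamma(1+2\epsilon-p),\\ N_0\hat g&=\big[\Gamma(-p)+2\epsilon\mathcal M(p)\big]\Gamma(2+2\epsilon+p)\Gamma(p-2\epsilon)\Gamma(2\epsilon-p).\end{aligned}$$

A term $r^{2\epsilon}$ in $g$ or $h$ contributes a $k$-independent term to $J$. For small $\epsilon$ we may thus take both contours at ${\rm Re}\,p=-\tfrac12$.

Define $N_0\hat\rho=\Gamma(1-p)\Gamma(1+2\epsilon-p)\Gamma(p+2\epsilon)\Gamma(p-2\epsilon)$. The recurrence (3.12) gives

$$\begin{aligned}\hat\rho&=(p-\epsilon)\hat h(p)-(p-2\epsilon)\hat h(p-1),\\ \hat g&=(p+1+2\epsilon)\big[2\hat h(p)-2\hat h(p-1)-\hat\rho/p\big].\end{aligned}\tag{3.15}$$

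Integrate the first relation against $\epsilon r^p$, and move the contours of the $\hat\rho$ and $\hat h(p-1)$ terms to ${\rm Re}\,p=\tfrac12$. There are three contributions.

- On the new contour, the Barnes representation of ${}_2F_1(1+2\epsilon,1-2\epsilon;2+2\epsilon;1-r)$ gives $\int dp\,\hat\rho\,r^p=r\phi/(1-r)$.
- At $p=2\epsilon$, $\hat\rho$ has residue $1/(4\epsilon)$.
- At $p=-2\epsilon$, the two residues combine into that of $(p-\epsilon)\hat h$. It comes from the pinch of $\Gamma(s-p)$ with $\Gamma(-2\epsilon-s)$ and equals $\kappa/(12\epsilon)$.

With $\theta=r\,d/dr$, the function $\eta=(1-r)h$ therefore obeys

$$\theta\eta=\epsilon\,\frac{1-2r}{1-r}\,\eta+\rho .\tag{3.16}$$

By Stirling's formula, $\hat h$ decays like $e^{-2\pi|{\rm Im}\,p|}$ up to powers. Hence $h$ is analytic for $|\arg r|<2\pi$, in particular at $r=1$. This selects the solution (3.2). The residue of $\hat h$ at $p=\epsilon$ gives the coefficient $\kappa_1$ in (3.6).

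In the second relation of (3.15), the residues proportional to $r^{-2\epsilon}$ cancel between the last two terms. Up to a multiple of $r^{2\epsilon}$,

$$\epsilon g=(\theta+1+2\epsilon)(2\eta-\sigma),\qquad \theta\sigma=\rho .$$

Here $\sigma$ has no constant term at large $r$. Its constant term at small $r$ is $\sigma_0=-\epsilon\hat\rho(0)=\kappa_b/(4\epsilon)$.

Now put $\Omega=Z^{2\epsilon}\eta$. Then $Z^{2\epsilon}h=\Omega Z/Q$, and (3.16) gives

$$\partial_\alpha\Omega=\epsilon\,\Omega\,\partial_\alpha\log(\alpha\bar\alpha Q)+Z^{2\epsilon}\rho\,\partial_\alpha\log r.\tag{3.17}$$

Subtract the total derivative $\partial_\alpha[(2\alpha-1)\Omega]/\epsilon$ from the integrand of (3.14). Using $(2\alpha-1)\partial_\alpha\log r=2-1/(\alpha\bar\alpha)+(u+v)/Z$, we find

$$J=\int_0^1d\alpha\,\Omega\Big[\frac{1+z}\alpha+\frac{2-z}{\bar\alpha}+\frac{1-2z}{\alpha-z}\Big]+R,\tag{3.18}$$

$$\epsilon R=\int_0^1d\alpha\,Z^{2\epsilon}\Big[\Big(\frac1{\alpha\bar\alpha}-\frac{u+v}Z\Big)\rho-(\theta+1+2\epsilon)\sigma\Big].$$

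To evaluate $R$, define $K(z)=v\int_0^1d\alpha\,Z^{2\epsilon-1}\rho/\alpha$. Eliminating $\sigma$ with the derivative $\partial_\alpha(Z^{1+2\epsilon}\sigma)$ gives

$$\epsilon R=\frac{uK(z)-vK(1-z)-\sigma_0\,(u^{1+2\epsilon}-v^{1+2\epsilon})}{u-v}.$$

For $K$ itself, use the identities

$$\frac{v\bar\alpha}{QZ}=\frac{z+\bar z}{2Q}+\frac12\partial_\alpha\log\frac{Z^2}Q,$$

$$\partial_\alpha(Z^{2\epsilon}\phi)=2\epsilon Z^{2\epsilon}\phi\,\partial_\alpha\log\frac{Z^2}Q-(\alpha\bar\alpha)^{2\epsilon}\partial_\alpha\log r .$$

The constant term of $\phi$ at $r=0$ is $\kappa_b/(2\epsilon)$. Apart from $I$, only beta functions remain, and

$$24\epsilon K=3T\,\frac{z+\bar z}{z-\bar z}+W+3(U-V-\kappa_b),\tag{3.19}$$

$$24\epsilon^2R=12\epsilon^2(1-u-v)I+W-3(U+V+\kappa_b).\tag{3.20}$$

The integral $I$ is a one-loop triangle:

$$I=\int d^3a\;\delta\Big(1-\sum_l a_l\Big)\,(a_ia_j+a_ia_ku+a_ja_kv)^{2\epsilon-1}.\tag{3.21}$$

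To see this, put $(a_i,a_j)=\lambda(\alpha,\bar\alpha)$ and change variables to $x=1-\lambda(1-r)$. With $X_{ij}$ restored, $I$ is thus symmetric in $i,j,k$.

By the Jacobi identity, any totally antisymmetric function of $i,j,k$ drops out of the color sum. We subtract two such functions from $24\epsilon^2J$:

$$8\epsilon^2I\,(e_{ij}X_{ij}+e_{jk}X_{jk}+e_{ki}X_{ik}),\qquad 2(e_{ik}U+e_{kj}V-e_{ij}\kappa_b).$$

The first turns the triangle term in (3.20) into $(2z-1)T$. The coefficient of $e_{ik}=1-z$ is then, up to a constant,

$$-2y(1-z)-y(z)-T+W-5U-3V\ \simeq\ 2\Lambda-2f(1-z)-f(z).$$

The coefficient of $e_{kj}$ follows from $z\to1-z$. A constant in both coefficients multiplies $e_{ij}X_{ij}^{2\epsilon}$, so it is a two-line term. This establishes (3.4), apart from the value of $c$.

### 3.5 Differential equations and boundary values

From (3.16),

$$\partial_z\Omega=-\frac{\epsilon\,\Omega}{\alpha-z}+Z^{2\epsilon-1}\rho\,(\alpha-\bar z),$$

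and likewise for $\bar z$. Differentiate (3.3), and remove the double pole at $\alpha=z$ using (3.17). The rational factors multiplying $Z^{2\epsilon}\rho$ have only simple poles, at $\alpha=0$, $\alpha=1$ and $Z=0$, and they fall off as $\alpha^{-2}$. Their integrals are therefore combinations of $K(z)$ and $K(1-z)$. We obtain

$$\begin{aligned}\frac{\partial_zy}\epsilon&=\frac{2y}z+\frac{y(1-z)-24\epsilon K(1-z)}{1-z}+\frac{y-\bar y}{z-\bar z},\\ \frac{\partial_{\bar z}y}\epsilon&=\frac{\bar y+24\epsilon K(z)}{\bar z}-\frac{y-\bar y}{z-\bar z}.\end{aligned}\tag{3.22}$$

For $T$ we use the geometric method of ref. [17]. Regard (3.21) as an integral over the triangle with vertices $0,1,z$, taken to be acute with ${\rm Im}\,z>0$. The quadratic form is $R_c^2$ minus the squared distance to the circumcenter, where $R_c^2=-uv/(z-\bar z)^2$. Polar integration gives

$$T=2i\epsilon R_c^{4\epsilon}\Big[2\pi-\sum_l\mathcal E(\vartheta_l)\Big],\qquad \mathcal E(\vartheta)=\int_{-\vartheta}^{\vartheta}d\psi\,\Big(1-\frac{\cos^2\vartheta}{\cos^2\psi}\Big)^{2\epsilon},$$

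where the $\vartheta_l$ are the three angles. Since $\mathcal E'(\vartheta)=2\kappa_b(2\sin\vartheta)^{4\epsilon}$, differentiation gives (3.8), which extends to all $z$ by analyticity. Inserting (3.8) and (3.19) into (3.22) gives (3.7).

As $z\to0$, $T$ vanishes. At leading power, only $\alpha\sim v$ contributes to $y$, so $y\propto v^{2\epsilon}$. The second equation in (3.22) fixes $y\to(\kappa_s-3\kappa_b)v^{2\epsilon}$, which means $f(0)=0$. In $y(1-z)$ we may set $z=0$ under the integral. With $c$ as in (3.5), the boundary values are

$$f(z)\to0,\qquad T\to0,\qquad f(1-z)\to(\kappa_b-\kappa_s)v^{2\epsilon}-\frac c2 .\tag{3.23}$$

It follows that $F(0)=0$.

A diagram with $k=j$ is the coefficient of $X_{jk}^0$ in the limit $X_{jk}\to0$, that is, the residue at $p_i=0$. Thus $F(0)=0$ removes the terms with $k=j$, and by symmetry those with $k=i$. For $i=j$ the symmetrized color factor vanishes. This completes the derivation of (3.1)–(3.8).

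### 3.6 Analytic continuation

As explained in ref. [8], the cross ratios acquire phases only when exactly two legs of a tripole, say $j$ and $k$, are incoming. Then $X_{jk}\to e^{-2\pi i}X_{jk}$ relative to the other two invariants.

Near $X_{jk}=0$, each function is a sum of non-integer powers of $X_{jk}$ times power series. The continuation therefore changes only the phases in the boundary values and in $U,V,W$. The differential equations then determine the result in each half-plane of $z$.

When $X_{jk}$ is the numerator of a cross ratio, use (3.23) with $v\to e^{-2\pi i}v$. When it is the common denominator, the boundary is at $z=\infty$. There $T\to0$, and inserting (3.6) into (3.3) gives

$$f(z),\ f(1-z)\to2\kappa_b-\frac{16\kappa_1\Gamma^2(1+\epsilon)}{3\Gamma(1+2\epsilon)}u^\epsilon+4\kappa_bu^{2\epsilon}-\frac23\kappa_su^{4\epsilon}.\tag{3.24}$$

In this case one sets $u\to e^{2\pi i}u$. These rules cover all physical regions, exactly in $\epsilon$.

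## 4 Applications

### 4.1 Expansion to any order

Integrating (3.7) along a ray from the origin gives

$$f(z)=\epsilon\int_0^1d\lambda\Big[\frac{3f}\lambda-\frac{z\,\big(2\Lambda+2T-f(1-\lambda z)\big)}{1-\lambda z}-\frac{2\bar z(\Lambda-T)}{1-\lambda\bar z}\Big],\tag{4.1}$$

where $f,\Lambda,T$ are evaluated at $(\lambda z,\lambda\bar z)$. Together with (3.8), this recursion gives each order in $\epsilon$ from the previous one.

Along the ray, the system for $f(z)$, $f(1-z)$, their conjugates, and $T$ has only the letters $\lambda$, $1-\lambda z$ and $1-\lambda\bar z$. On the segment $0<z=\bar z<1$, we have $T=f-\bar f=0$, and the letters are $z$ and $1-z$. Hence the coefficients of $c$ are multiple zeta values of uniform weight.

It follows that, for every $w$, the coefficient of $\epsilon^{w-4}$ in $F$ is a pure function of weight $w$. It is built from $\log v$, multiple zeta values, and polylogarithms $G(a_1,\dots,a_\ell;1)$ with $a_m\in\{0,1/z,1/\bar z\}$.

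### 4.2 Comparison with the known terms

We use the single-valued harmonic polylogarithms $\mathcal L_{\vec w}$ [18], with $\mathcal L_0=\log v$ and $\mathcal L_1=-\log u$. The lowest orders are

$$\Lambda=4\epsilon^2(\mathcal L_0\mathcal L_1-4\zeta_2)+\dots,\qquad T=4\epsilon^2(\mathcal L_{01}-\mathcal L_{10})+\dots,$$

$$f=16\epsilon^3(2\zeta_2\mathcal L_1-\mathcal L_{101})+\dots,\qquad c=-32\zeta_2\epsilon^2-96\zeta_3\epsilon^3+\dots\tag{4.2}$$

Because of the Jacobi identity, $F$ is not unique. The unambiguous combinations are [8]

$$D_1=u^{-2\epsilon}F(z)+F\Big(\frac{-z}{1-z}\Big),\qquad D_2=u^{-2\epsilon}F(z)-\Big(\frac vu\Big)^{2\epsilon}\Big[F\Big(\frac1z\Big)-F\Big(1-\frac1z\Big)\Big].$$

When these are differentiated using (3.7), $T$ cancels. Since $f=O(\epsilon^3)$ and $f-\bar f=O(\epsilon^4)$, we find, up to $O(\epsilon)$,

$$\begin{aligned}\partial_zD_1=-\frac{N}{8\epsilon^3(1-z)}\Big\{&2\kappa_sv^{2\epsilon}(1+u^{-4\epsilon})-8\kappa_b+u^{-2\epsilon}(8\kappa_b-4V+2c)\\&+f(1-z)+2f(z)+3f\big(\tfrac1{1-z}\big)\Big\},\end{aligned}$$

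$$\begin{aligned}\partial_zD_2=\frac{2\epsilon D_2}{1-z}+\frac N{8\epsilon^3}\Big\{&\frac{4\kappa_b(u^{-2\epsilon}-1)+f(\frac1z)-f(1-\frac1z)}z\\&+\frac{2\kappa_s(v^{2\epsilon}-v^{-2\epsilon})+3f(1-z)-3f(1-\frac1z)}{1-z}\Big\}.\end{aligned}$$

To the required order, $N=1+7\zeta_2\epsilon^2$, $\kappa_b=1-4\zeta_2\epsilon^2+16\zeta_3\epsilon^3$, and $\kappa_s=1+12\zeta_2\epsilon^2$. We also need the transformations

$$\begin{aligned}
\mathcal L_{101}(1-z)&=-\mathcal L_{010}-4\zeta_3,\\
\mathcal L_{101}\big(\tfrac1{1-z}\big)&=\mathcal L_{010}+\mathcal L_{011}+\mathcal L_{110}+\mathcal L_{111}-4\zeta_3,\\
\mathcal L_{101}\big(\tfrac1z\big)&=-\mathcal L_{000}-\mathcal L_{001}-\mathcal L_{100}-\mathcal L_{101}-4\zeta_3,\\
\mathcal L_{101}\big(1-\tfrac1z\big)&=-\mathcal L_{000}-\mathcal L_{010}-4\zeta_3 .
\end{aligned}$$

Both $D_1$ and $D_2$ are single valued and vanish at $z=0$, so their $z$-derivatives determine them. Through $O(\epsilon^0)$ we obtain

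$$\frac{D_1}{1+\zeta_2\epsilon^2}=-\frac{\mathcal L_1^2}{\epsilon^2}-\frac{\mathcal L_1^3}\epsilon-\frac7{12}\mathcal L_1^4+4\mathcal L_{1010}+2\mathcal L_{1011}+2\mathcal L_{1110},$$

$$\begin{aligned}\frac{D_2}{1+\zeta_2\epsilon^2}={}&\frac{\mathcal L_0\mathcal L_1}{\epsilon^2}+\frac{\mathcal L_0\mathcal L_1^2}\epsilon+\frac23\mathcal L_0\mathcal L_1^3+6\zeta_2(\mathcal L_{01}-\mathcal L_{10})\\&+2(\mathcal L_{0001}-\mathcal L_{0010}+\mathcal L_{0100}+\mathcal L_{0101}-\mathcal L_{1000}).\end{aligned}$$

These are the functions of ref. [8], including the normalization factor $1+\zeta_2\epsilon^2$ of its corrected version. No input from that calculation was used in deriving them.

The next order is qualitatively different. By (3.7), the coefficient of $d\log(z-\bar z)$ in $dD_a$, for $a=1,2$, is exactly

$$\epsilon\,(D_a-\bar D_a).$$

The poles of $D_a$ are parity even, but the finite terms are not. The letter $z-\bar z$ therefore first appears at $O(\epsilon)$, and the coefficients at that order are not single-valued harmonic polylogarithms.

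### 4.3 The coplanar limit

Ref. [8] found that the continued finite terms have no jump at $z=\bar z$, where the four momenta are linearly dependent. We now show that this holds at every order.

Equations (3.7) and (3.8) allow two non-analytic behaviors there: $T\sim|z-\bar z|^{-4\epsilon}$ and $f-\bar f\sim|z-\bar z|^{2\epsilon}$. The first enters $f$ through $T\,d\log[(1-z)/(1-\bar z)]$, and hence only at order $|z-\bar z|^{1-4\epsilon}$. The second can arise in (3.3) only from the pinch $\alpha=z=\bar z$, where $r=1$. It requires a term $(1-r)^\epsilon$ in $\eta$.

To continue $v\to e^{-i\psi}v$, with $\psi$ running from $0$ to $2\pi$, rotate $\alpha/\bar\alpha$ by $e^{-i\psi/2}$. Since

$$\frac1r=u+v+u\,\frac\alpha{\bar\alpha}+v\,\frac{\bar\alpha}\alpha,$$

this keeps $0\le\arg r\le\psi$. When the common denominator of $u$ and $v$ is continued instead, $r$ simply acquires the phase $e^{-i\psi}$. Because $\eta$ is analytic for $|\arg r|<2\pi$, only $\eta(e^{\pm2\pi i}r)$ has to be examined.

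Near $r=0$, $\eta$ is a sum of four power series multiplied by $r^{\ell\epsilon}$, with $\ell=1,0,-2,2$. By (3.2) and (3.6), the coefficients of $(1-r)^\epsilon$ in the first three are

$$\frac{2\kappa_1}{9\epsilon},\qquad \frac{\kappa_b}2\,\mathrm B(1-\epsilon,-3\epsilon),\qquad -\frac\kappa{12}\,\mathrm B(-3\epsilon,1-\epsilon),$$

where $\mathrm B$ is the beta function. With $s_\ell=\sin\ell\pi\epsilon$, these are in the ratio

$$\frac{s_2^2}{s_1s_3}\ :\ -1\ :\ \frac{s_1s_2}{s_3s_4}.$$

All four coefficients sum to zero, by regularity at $r=1$. After the rotation, the total coefficient is therefore proportional to

$$s_2\,e^{\pm3i\pi\epsilon}-s_3\,e^{\pm2i\pi\epsilon}+s_1=0 .$$

Thus $f-\bar f$ vanishes on the real axis, and $F$ is continuous there, away from the collinear points, at every order in $\epsilon$. This cancellation also tests the Gamma functions in $\kappa_1$, $\kappa_b$ and $\kappa$ to all orders.

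## 5 Conclusions

We have computed the two-loop tripole soft factor exactly in $\epsilon$, for any polarization and in all physical regions. Together with the known dipole, it gives the complete two-loop soft factor for any number of massless partons. The $O(\epsilon)$ and $O(\epsilon^2)$ terms relevant to multi-jet calculations at N$^3$LO follow from the recursion (4.1), as do all higher orders. We have not tabulated them.

Uniform weight and continuity at coplanar configurations persist to all orders in $\epsilon$. The restriction to single-valued harmonic polylogarithms does not.

The three-loop term coupling four hard partons is again built from tree diagrams. It would be interesting to extend the Mellin representation (3.13) to that case.
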